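\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\dl}{\log_{\delta}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\bg}[2]{\Aut_{#1}(#2/\calC)}

\title{Splitting definable fibrations using characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eagles and Jimenez showed that almost internality is equivalent to almost splitting for certain definable fibrations, whose base has a nilpotent linear binding group and whose fibers have diagonalizable ones. We give a short proof of their theorem, by extending characters from the stabilizer of one fiber to the whole group. The proof only needs the group of the base to be solvable and linear, and so it settles a case they left open. We apply this to pullbacks under the logarithmic derivative.
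\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of the places where model theory and differential algebra meet is Galois theory. A differential equation is internal to the constants when its generic solutions can be expressed rationally in terms of finitely many of them, their derivatives, and constants. Such an equation has an algebraic group of symmetries, its binding group. The same is true, in any $\omega$-stable theory, of a type internal to a pure algebraically closed field $\calC$.

Internality is not preserved in towers. For example, adjoining $\delta(x)=yx$ to an internal equation in $y$ produces a system with an internal base and internal fibers, but already for $\delta(y)=0$ this system is not almost internal (see the introduction of \cite{JinMoosa}). Given a definable map $f:p\to q$ of types with internal base and fibers, there is one obvious way for $p$ to be almost internal: up to a finite-to-finite correspondence over $q$, it could be the product of $q$ with another internal type. One then says that $f$ \emph{almost splits}. Unlike internality, this condition involves no new parameters, so it is useful to know when the two are equivalent. We prove:

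\begin{thmA}
Work in an $\omega$-stable theory with elimination of imaginaries. Let $A$ be algebraically closed and let $\calC$ be an $A$-definable pure algebraically closed field. Let $f:p\to q$ be an $A$-definable map of types over $A$, where $p$ is weakly $\calC$-orthogonal. Suppose that:
\begin{itemize}
\item $q$ is $\calC$-internal, and its binding group is solvable and linear,
\item the fibers of $f$ are stationary and $\calC$-internal, and their binding groups are diagonalizable.
\end{itemize}
Then $p$ is almost $\calC$-internal exactly when $f$ almost splits. Moreover, if $p$ is $\calC$-internal, then $f$ splits.
\end{thmA}

With ``nilpotent'' in place of ``solvable'', the equivalence is the main theorem of Eagles and Jimenez \cite[Theorem A]{EJ}, who predict the solvable case just after its statement. Earlier, Jin and Moosa \cite{JinMoosa} had treated logarithmic-differential pullbacks of rational equations of order one, by a case analysis on binding groups of dimension at most two. Pullbacks are also studied in \cite{JJP}, and in the thesis \cite{Eagles}, of which we have seen only the abstract. We know of no proof of the nilpotent case other than that of \cite{EJ}. Theorems B and C of that article are separate results, and we do not revisit them.

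The proof in \cite{EJ} constructs an $A$-definable section of the map $\bg{A}{p}\to\bg{A}{q}$. This takes a definable Jordan decomposition, descent of tori to $A$, and a finite quotient of $p$ that makes the kernel connected. The section is then converted into a splitting of $f$ through retractability of the groupoid of \cite{Jimenez}, after a compatibility condition has been checked on the unipotent and toric factors separately.

None of these steps appears below. Let $G$ be the connected binding group of $p$. In place of the kernel of its action on $q$, we use the stabilizer $H$ of a single fiber, which acts on that fiber through a torus $T$. As $G$ is triangular, the map $H\to T$ is given by monomials in the diagonal entries, and the same monomials define a map $\chi:G\to T$. Every orbit of $\ker\chi$ meets every fiber exactly once, and this is the splitting. It is defined over $A$ because there are only countably many monomials.

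Two ideas are taken from \cite{EJ}: the reduction to internal $p$, which they credit to their referee, and the observation that the kernel of the action on $q$ is diagonalizable. Coding the orbits of a definable subgroup is a standard device, used for instance in \cite[Lemma 3.2]{JinMoosa}. The group theory is classical, and the countability argument is a form of the rigidity of tori. Our contribution is to apply these to the stabilizer of a fiber.

Section \ref{sec:prelim} recalls standard facts and proves the one lemma we need. Section \ref{sec:split} proves Theorem A. Section \ref{sec:log} gives an application to differential equations, and plays no part in that proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Internal types and their binding groups}

Let $\calU$ be a sufficiently saturated model of an $\omega$-stable theory with elimination of imaginaries. Fix a small set $A=\acl(A)$ and an $A$-definable algebraically closed field $\calC$, of any characteristic. We assume that $\calC$ is pure, so that the definable subsets of $\calC^n$ are the constructible ones. The word ``definable'' on its own allows arbitrary parameters. Our reference for stability theory is \cite{Pillay}.

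Let $B\supseteq A$ and let $p\in S(B)$ be stationary. It is \emph{$\calC$-internal} if $p(\calU)\subseteq\dcl(B'\calC)$ for some small $B'\supseteq B$, and \emph{almost $\calC$-internal} if this holds with $\acl$. It is \emph{weakly $\calC$-orthogonal} if its realizations are independent over $B$ from all tuples in $\calC$. Its \emph{binding group} $\bg{B}{p}$ consists of the permutations of $p(\calU)$ induced by automorphisms of $\calU$ that fix $B\cup\calC$ pointwise.

We need the binding group theorem \cite[Theorem 7.4.8]{Pillay} and its usual complements, all of which are recalled in \cite[Section 2]{JaouiMoosa}.

\begin{fact}\label{fact:binding}
Let $p\in S(B)$ be $\calC$-internal.
\begin{enumerate}[(a)]
\item The group $\bg{B}{p}$ is $B$-definable, acts relatively $B$-definably on $p(\calU)$, and is definably isomorphic to the $\calC$-points of an algebraic group. Its elements are determined by their values on a fixed finite tuple of realizations of $p$, called a fundamental system.
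\item If $p$ is weakly $\calC$-orthogonal, then the action is transitive and $p(\calU)$ is a $B$-definable set.
\item If $g$ is a $B$-definable map on $p$, then $g(p)$ is stationary and $\calC$-internal, and the induced homomorphism $\bg{B}{p}\to\bg{B}{g(p)}$ is definable and surjective.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:almost}
If $\tp(a/A)$ is almost $\calC$-internal, then $a\in\acl(Ad)$ for some $d\in\dcl(Aa)$ whose type over $A$ is $\calC$-internal.
\end{fact}

This is also well known. The proof of \cite[Lemma 3.6]{JinMoosa}, which is valid in any stable theory, gives such a $d$ in $\acl(Aa)$, and one replaces it by a code for its finite set of conjugates over $Aa$.

\subsection{Definable characters}

As in \cite{EJ}, we call a definable group \emph{linear}, \emph{diagonalizable} or a \emph{torus} if it is definably isomorphic to the $\calC$-points of an algebraic group of that kind. Definable subgroups of algebraic groups are closed, and they are connected exactly when they have Morley degree one. A definable homomorphism of algebraic groups is a morphism, after composing with a power of Frobenius if the characteristic is positive (see \cite[Chapter 4]{Poizat}). This lets us apply the following textbook facts to definable groups; see \cite[Proposition 8.1]{Milne} for (a), and \cite[\S 8 and 10.5]{Borel} for (b) and (c).

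\begin{fact}\label{fact:groups}
For algebraic groups over $\calC$:
\begin{enumerate}[(a)]
\item An extension of a linear group by a linear group is linear.
\item Closed subgroups, quotients and finite products of diagonalizable groups are diagonalizable, and the connected diagonalizable groups are the tori $(\calC^*)^n$, $n\geq 0$. Every algebraic character of a closed subgroup of $(\calC^*)^k$ is a Laurent monomial in the coordinates.
\item (Lie--Kolchin) A connected solvable linear group is isomorphic to a closed group of upper triangular matrices.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:characters}
Let $G$ be an $A$-definable connected solvable linear group, and $H$ a definable subgroup. Every definable homomorphism $\rho:H\to(\calC^*)^n$ extends to an $A$-definable homomorphism $\chi:G\to(\calC^*)^n$.
\end{lemma}

\begin{proof}
We may take $n=1$. Using extra parameters, identify $G$ with a group of upper triangular matrices, and let $t=(t_1,\dots,t_k):G\to(\calC^*)^k$ list the diagonal entries. The elements of $H\cap\ker t$ are unipotent, so $\rho$ sends them to $1$, the only unipotent element of $\calC^*$. Hence $\rho$ factors through a definable character of $t(H)$. By Fact \ref{fact:groups}(b),
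\[
\rho(h)=t_1(h)^{e_1}\cdots t_k(h)^{e_k}\qquad\text{for all }h\in H,
\]
with exponents in $\mathbb{Z}$ (in $\mathbb{Z}[1/\ell]$ if $\calC$ has characteristic $\ell>0$). The same formula defines an extension $\chi$ to $G$.

The case $H=G$ of this argument shows that there are only countably many definable homomorphisms $G\to\calC^*$. They are permuted by $\Aut_A(\calU)$, so a code for $\chi$ has a countable orbit. By saturation, this code lies in $\acl(A)=A$.
\end{proof}

\section{Splitting}\label{sec:split}

Let $p\in S(A)$, and let $f:p\to q$ be an $A$-definable map. For $a\models p$ and $b=f(a)$, the \emph{fiber} over $b$ is $p_b=\tp(a/Ab)$. Its realizations are the $x\models p$ with $f(x)=b$. We call $f$ a \emph{fibration} if its fibers are stationary. We use the notion of splitting from \cite[Subsection 3.1]{EJ}.

\begin{definition}
The fibration $f$ \emph{splits} if, for some (equivalently, every) $a\models p$, there is a tuple $c$ independent from $f(a)$ over $A$, such that $\tp(c/A)$ is almost $\calC$-internal and $\dcl(A,a)=\dcl(A,f(a),c)$. It \emph{almost splits} if this holds with $\acl$ in place of $\dcl$.
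\end{definition}

We can now prove Theorem A.

\begin{theorem}\label{thm:main}
Let $p\in S(A)$ be weakly $\calC$-orthogonal, and $f:p\to q$ an $A$-definable fibration. Suppose that $q$ is $\calC$-internal with solvable linear binding group, and that the fibers are $\calC$-internal with diagonalizable binding groups.
\begin{enumerate}
\item If $p$ is $\calC$-internal, then $f$ splits.
\item The type $p$ is almost $\calC$-internal if and only if $f$ almost splits.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Fact \ref{fact:binding}(b), the set $X=p(\calU)$ is definable, and hence so are $Y=q(\calU)$ and the fibers $X_y=p_y(\calU)$. As $X$ and the $X_y$ isolate stationary types, they have Morley degree one. Let $G$ be the connected component of $\bg{A}{p}$, an $A$-definable group. Its orbits on $X$ are finite in number and are translates of one another, so there is only one. The group $G$ also acts transitively on $Y$, with $f(gx)=gf(x)$.

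For $y\in Y$, an element of the stabilizer $G_y$ is induced by an automorphism fixing $A$, $y$ and $\calC$. Restriction to $X_y$ therefore gives a homomorphism
\[
\rho_y:G_y\to\bg{Ay}{p_y}.
\]
It is definable, since $\rho_y(g)$ is the unique element that agrees with $g$ on a fundamental system of $p_y$.

\smallskip
\emph{The group $G$ is solvable and linear.} Let $K$ be the kernel of $G\to\bg{A}{q}$, and let $a_1,\dots,a_m$ be a fundamental system of $p$. The maps $\rho_{f(a_i)}$ together embed $K$ into a product of $m$ diagonalizable groups. Thus $G$ is an extension of a solvable linear group by a diagonalizable one. So it is solvable, and it is linear by Facts \ref{fact:binding}(a) and \ref{fact:groups}(a).

\smallskip
\emph{Construction of the second factor.} Fix $b\in Y$, and put $H=G_b$ and $T=\rho_b(H)$. Since $G$ is transitive on $X$, the group $H$ is transitive on $X_b$. So the abelian group $T$ acts faithfully and transitively on $X_b$, and hence regularly. It therefore has Morley degree one, and we may identify it with a torus $(\calC^*)^n$. By Lemma \ref{lem:characters}, the map $\rho_b:H\to T$ extends to an $A$-definable homomorphism $\chi:G\to(\calC^*)^n$. Let $N=\ker\chi$, and let $\pi:X\to Z$ be the $A$-definable quotient map onto the set of $N$-orbits. Then $Z$ is the set of realizations of the $\calC$-internal type $r=\pi(p)$.

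\smallskip
\emph{Every $N$-orbit meets every fiber exactly once.} As $N$ is normal and $G$ is transitive on $Y$, it suffices to consider the fiber $X_b$. From $\chi(H)=T=\chi(G)$ we get $G=NH$. Hence $X=GX_b=NX_b$, so every $N$-orbit meets $X_b$. If $g\in N$ and both $x$ and $gx$ lie in $X_b$, then $g\in N\cap H=\ker\rho_b$, and so $gx=x$.

\smallskip
Thus $(f,\pi):X\to Y\times Z$ is an $A$-definable bijection. Choose $c\models r$ independent from $b$ over $A$. The preimage of $(b,c)$ realizes $p$ and is interdefinable with $(b,c)$ over $A$, so $f$ splits.

\medskip
(2) If $f$ almost splits, then a realization of $p$ is algebraic over $A$ and two realizations of almost $\calC$-internal types, so $p$ is almost $\calC$-internal.

Conversely, suppose that $p$ is almost $\calC$-internal. Take $a\models p$, let $b=f(a)$, and let $d$ be as in Fact \ref{fact:almost}. The type $p'=\tp(b,d/A)$ is $\calC$-internal, and it is weakly $\calC$-orthogonal because $(b,d)\in\dcl(Aa)$. The fiber $\tp(b,d/Ab)$ of the projection $p'\to q$ is a definable image of $p_b$. By Facts \ref{fact:binding}(c) and \ref{fact:groups}(b), it is stationary and $\calC$-internal with diagonalizable binding group. So $p'\to q$ splits by (1). As $a$ and $(b,d)$ are interalgebraic over $A$, the map $f$ almost splits.
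\end{proof}

\begin{remark}\label{rem:torus}
The proof also describes the second factor. In (1), the group $\bg{A}{p}$ is in fact connected \cite[Corollary 2.5]{JaouiMoosa}, so the binding group of $r$ is $G/N\cong T$. Hence the almost splitting in (2) is witnessed by some $c\in\dcl(Aa)$ whose type over $A$ is $\calC$-internal, with binding group a torus acting regularly.
\end{remark}

\begin{remark}
To see what is gained by using $H$ in place of $K$, let $G=G_a\rtimes G_m$ act on $X=G$ and on $Y=G/G_m$. Here $K$ is trivial, and carries no information about the one-dimensional fibers. On the other hand $H=G_m$ and $N=G_a$, and we obtain $X\cong Y\times G_m$.
\end{remark}

\section{Pullbacks under the logarithmic derivative}\label{sec:log}

Now let $\calU\models\mathrm{DCF}_0$, let $\calC$ be its field of constants, and let $F$ be an algebraically closed differential subfield. Write $\dl(x)=\delta(x)/x$. For $q\in S_1(F)$, the pullback $\dl^{-1}(q)$ is the type over $F$ of any $a$ such that $\dl(a)\models q$ and $a\notin\acl(F,\dl(a))$. The fibers of $\dl$ on this type are stationary, $\calC$-internal and of $U$-rank one.

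We use three known results. They can be found, respectively, in \cite[Theorem 5.1.2]{Bronstein}, \cite[p.~1156]{Kolchin} and \cite[Lemma 4.1(b)]{JinMoosa}.

\begin{fact}\label{fact:diff}
Let $L$ be a differential subfield of $\calU$, and let $a,w$ be nonzero with $\dl(a),\dl(w)\in L$.
\begin{enumerate}[(a)]
\item If $L(a)$ has a constant outside $L$, then $a^k\in\calC^*L^*$ for some integer $k\neq0$.
\item (Kolchin--Ostrowski) If $L(a,w)$ has the same constants as $L$, and $a,w$ are algebraically dependent over $L$, then $a^kw^l\in L$ for some integers $k,l$, not both zero.
\item If $\tp(c/F)$ is minimal, $\calC$-internal and weakly $\calC$-orthogonal, with binding group definably isomorphic to $\calC^*$, then some element of $F\langle c\rangle\setminus F$ has its logarithmic derivative in $F$.
\end{enumerate}
\end{fact}

The nilpotent case of the next statement is proved in \cite[Subsection 4.2]{EJ}, and our use of Fact \ref{fact:diff} follows \cite[Subsection 4.1]{EJ}.

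\begin{corollary}
Let $q\in S_1(F)$ be $\calC$-internal and weakly $\calC$-orthogonal, with solvable linear binding group. Let $a\models p=\dl^{-1}(q)$ and $L=F\langle\dl(a)\rangle$. The following are equivalent:
\begin{enumerate}
\item $p$ is almost $\calC$-internal,
\item $\dl:p\to q$ almost splits,
\item $a^k=w_1w_2$ for some integer $k\neq0$, some $w_1\in L$, and some $w_2$ with $\dl(w_2)\in F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (3). Then $\tp(w_2/F)$ is $\calC$-internal, and $w_2$ is interalgebraic with $a$ over $L$. In particular it is transcendental over $L$. Since $F\langle w_2\rangle=F(w_2)$, it is independent from $L$ over $F$. This gives (2), and (2) clearly implies (1).

Assume (1). By Fact \ref{fact:diff}(a), we may suppose that $L(a)=F\langle a\rangle$ has the same constants as $L$. These are the constants of $F$, because $q$ is weakly $\calC$-orthogonal. So $p$ is weakly $\calC$-orthogonal too. The binding group of $\tp(a/L)$ embeds in $\calC^*$ by $\sigma\mapsto\sigma(a)/a$, so Theorem \ref{thm:main} applies. Take $c$ as in Remark \ref{rem:torus}. Since $U(c/F)=U(a/L)=1$, the binding group of $\tp(c/F)$ is definably isomorphic to $\calC^*$.

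By Fact \ref{fact:diff}(c), there is $w\in F\langle c\rangle\setminus F$ with $\dl(w)\in F$. As $w\in L(a)$, Fact \ref{fact:diff}(b) gives $w_1=a^kw^l\in L$ with $(k,l)\neq(0,0)$. Finally, $c$ is independent from $L$ over $F$, so $w$ is transcendental over $L$, and hence $k\neq0$. Put $w_2=w^{-l}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borel}
A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{Bronstein}
M. Bronstein, \emph{Symbolic integration I: Transcendental functions}, 2nd ed., Springer, 2005.

\bibitem{Eagles}
C. Eagles, \emph{Contributions to the model theory of algebraic differential equations}, thesis, University of Waterloo, 2026.

\bibitem{EJ}
C. Eagles and L. Jimenez, \emph{Splitting differential equations using Galois theory}, arXiv:2403.14900.

\bibitem{JJP}
R. Jaoui, L. Jimenez and A. Pillay, \emph{Relative internality and definable fibrations}, Adv. Math. 415 (2023), 108870.

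\bibitem{JaouiMoosa}
R. Jaoui and R. Moosa, \emph{Abelian reduction in differential-algebraic and bimeromorphic geometry}, Ann. Inst. Fourier (2025); arXiv:2207.07515.

\bibitem{Jimenez}
L. Jimenez, \emph{Groupoids and relative internality}, J. Symb. Log. 84 (2019), 987--1006.

\bibitem{JinMoosa}
R. Jin and R. Moosa, \emph{Internality of logarithmic-differential pullbacks}, Trans. Amer. Math. Soc. 373 (2020), 4863--4887; arXiv:1906.08659.

\bibitem{Kolchin}
E. R. Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. 90 (1968), 1151--1164.

\bibitem{Milne}
J. S. Milne, \emph{Algebraic groups}, Cambridge Studies in Advanced Mathematics 170, Cambridge University Press, 2017.

\bibitem{Pillay}
A. Pillay, \emph{Geometric stability theory}, Oxford Logic Guides 32, Oxford University Press, 1996.

\bibitem{Poizat}
B. Poizat, \emph{Stable groups}, Mathematical Surveys and Monographs 87, American Mathematical Society, 2001.

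\end{thebibliography}

\end{document}
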